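\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\PLoI{\mathrm{PL}_+ I}
\newcommand\HomeoI{\mathrm{Homeo}_+ I}
\newcommand\N{\mathbf{N}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\gen[1]{\langle #1 \rangle}
\newcommand\supt{\operatorname{supt}}

\title[Embeddability among subgroups of $F$]
{Embeddability among subgroups of\\ Thompson's group $F$ is\\ undecidable and universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether one finitely generated subgroup of
Thompson's group $F$ embeds into another, even if both are metabelian and
either one is fixed in advance.
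We also show that every countable partial order is realized by embeddability
among the finitely generated subgroups of $(\Z \wr \Z)^5$.
Thus the order which Bleak, Brin, and Moore conjectured to be a
well-quasi-order is as complicated as a countable order can be.
Both phenomena occur inside every subgroup of $\PLoI$ which is not metabelian.

The proofs rest on a rigidity property of certain subdirect products of wreath
products. A second construction transfers the results to elementary amenable
groups with connected support, and shows that biembeddability with a fixed
subgroup of $F$ is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the following question:
\emph{When does one finitely generated group of piecewise linear homeomorphisms
of the unit interval embed into another?}
We write $\PLoI$ for the group of all such homeomorphisms which preserve
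orientation, and $F$ for Thompson's group, whose elements are those with dyadic
breakpoints and with slopes in $2^{\Z}$.
We will show that the question has no algorithmic answer even for subgroups of
$F$, and that the resulting order contains a copy of every countable partial
order.

\subsection{The embeddability order}

Hyde and Moore \cite{HM} found a dynamical obstruction to embedding a subgroup
of $\PLoI$ into $F$.
Their work belongs to a program for understanding embeddability among the
finitely generated subgroups of $\PLoI$, guided by the expectation that this
order is chaotic above $F$ but highly structured below it \cite{MooreTalk}.

There has been good evidence for structure below $F$.
Bleak \cite{Bleak} described the solvable subgroups of $\PLoI$ in terms of
iterated wreath products.
Bleak, Brin, and Moore \cite{BBM} constructed a chain of finitely generated
subgroups of $F$ of order type $\varepsilon_0 + 1$.
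They also found two incomparable groups, but conjectured that the finitely
generated subgroups of $F$ are \emph{well-quasi-ordered}: there are no infinite
antichains and no infinite descending chains \cite[Conjecture 3]{BBM}.
On the algorithmic side, one can decide whether a finite subset of $F$
generates a solvable group \cite{BBH} and whether it generates $F$ \cite{Golan}.

Our main result is that embeddability can express membership in an arbitrary
computably enumerable set.
Recall that $F$ contains every finite direct power of $\Z \wr \Z$.

\begin{thm} \label{undecidable}
Let $S \subseteq \N$ be computably enumerable.
There are a $k$ and finitely generated subgroups $G$, $H$, $G_n$, $H_n$
$(n \in \N)$ of $(\Z \wr \Z)^k$, with generators for $G_n$ and $H_n$ computable
from $n$, such that the following are equivalent for each $n$:
\begin{enumerate}
\item $n$ is in $S$;
\item $H_n$ embeds into $G$;
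\item $H$ embeds into $G_n$.
\end{enumerate}
In particular, no algorithm decides whether one finitely generated subgroup of
$F$ embeds into another.
\end{thm}

Our second result shows that nothing can be said about the shape of the order
beyond its being countable.

\begin{thm} \label{universal}
If $(Q,\leq)$ is a countable partial order, then there are finitely generated
subgroups $G_q$ $(q \in Q)$ of $(\Z \wr \Z)^5$ such that $G_q$ embeds into $G_r$
if and only if $q \leq r$.
\end{thm}

\noindent
Both clauses of the conjecture in \cite{BBM} therefore fail.
The order is not even scattered, since we may take $Q$ to be the rationals.

\subsection{Groups with connected support}

The groups above are subdirect products, and their supports have several
components.
One might hope to recover a structure theory by restricting attention to groups
with connected support.
The next theorem rules this out.
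Two groups are \emph{biembeddable} if each embeds into the other.

\begin{thm} \label{connected}
Given finitely generated solvable subgroups $G$ and $H$ of $F$, one can compute
finitely generated subgroups $\widehat{G}$, $\widehat{H}$, and $H \vee G$ of
$F$, each elementary amenable and with support $(0,1)$, such that the following
are equivalent:
\begin{enumerate}
\item \label{c_plain} $H$ embeds into $G$;
\item \label{c_hat} $\widehat{H}$ embeds into $\widehat{G}$;
\item \label{c_join} $H \vee G$ is biembeddable with $\widehat{G}$.
\end{enumerate}
Here $\widehat{G}$ depends only on $G$, and $\widehat{H}$ only on $H$.
\end{thm}

\subsection{Corollaries and related work}

The first corollary is immediate from Theorems
\ref{undecidable}--\ref{connected}.

\begin{cor} \label{biembed}
Embeddability among the finitely generated elementary amenable subgroups of $F$
with support $(0,1)$ contains every countable partial order.
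There is one such group for which no algorithm decides whether a given finitely
generated subgroup of $F$ is biembeddable with it.
\end{cor}

The second shows that passing to a smaller ambient group is of no help.

\begin{cor} \label{everywhere}
If $\Gamma \leq \PLoI$ is not metabelian, then the groups in Theorems
\ref{undecidable} and \ref{universal} can be taken to be subgroups of $\Gamma$.
\end{cor}

The closest earlier undecidability results known to us concern equations.
Dong \cite{Dong} proved that the Diophantine problem in $\Z \wr \Z$ is
undecidable, and Elliott and Levine \cite{EL} did the same for $F$.
We do not use these results.
An embedding problem asks for a solution to infinitely many equations and
inequations, and these are not ours to choose freely, since they must describe
a subgroup of $F$.

Several of our ingredients are adapted from elsewhere.
Reading multiplication off the center of the Heisenberg group goes back to
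Mal'cev \cite{Malcev}.
Encoding a pair of linear operators by five subspaces is classical; see Brenner
\cite{Brenner}.
The universal order on finite sets of words is due to Hubi\v{c}ka and
Ne\v{s}et\v{r}il \cite{HN}.
Isolating one coordinate by iterated commutators is a standard device for
subdirect products \cite{BHMS}, and also appears in the proof of the dichotomy
theorem of \cite{HM}.
The construction in Theorem \ref{connected} is built on a group of Brin
\cite{Brin} and Navas \cite{Navas}.

Our results concern embeddings between subgroups of $F$.
They do not determine which subgroups of $\PLoI$ embed into $F$, and they do not
settle the Brin--Sapir conjecture that each subgroup of $\PLoI$ is elementary
amenable or contains $F$.

Section \ref{prelim:sec} fixes notation and collects some elementary lemmas.
In Section \ref{rigid:sec} we prove the rigidity result on which Theorems
\ref{undecidable} and \ref{universal} depend.
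Those theorems are proved in Sections \ref{H10:sec} and \ref{universal:sec}, and
Theorem \ref{connected} in Section \ref{connected:sec}.
Section \ref{examples:sec} gives examples and the proof of Corollary
\ref{everywhere}.

\section{Preliminaries}
\label{prelim:sec}

Indices start at $0$.
Homeomorphisms of $I := [0,1]$ act on the right, while homomorphisms are written
on the left.
We set $g^f := f^{-1} g f$ and $[f,g] := f^{-1} g^{-1} f g$, and $G'$ denotes the
commutator subgroup of $G$.
The \emph{support} $\supt(f)$ of a homeomorphism is the set of points it moves,
and the support of a group is the union of the supports of its elements.
A subgroup of $F$ is given to an algorithm as a finite list of generators.
See \cite{CFP} for the basic properties of $F$.
Wreath products are always restricted, and they arise in the following familiar
way.

\begin{obs} \label{wreath}
Suppose that $A \leq \HomeoI$ has support contained in a nonempty set $U$, and
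that $b \in \HomeoI$ is such that the sets $U b^k$ $(k \in \Z)$ are pairwise
disjoint.
Then $\gen{A,b}$ is $A \wr \Z$, with base $\bigoplus_k A^{b^k}$ and with $b$
generating $\Z$.
\end{obs}

Let $R := \Z[t,t^{-1}]$.
For $n \geq 1$, we realize $W_n := \Z^n \wr \Z$ as $R^n \times \Z$ with the
operation
$$
(f,k)(g,l) := (f + t^k g, k+l),
$$
and we write $W$ for $W_1$.
Define homomorphisms on $W_n$ by
$$
\chi(f,k) := k, \qquad \lambda(f,k) := f(1), \qquad \alpha := (\chi,\lambda).
$$
Thus $\alpha : W_n \to \Z^{1+n}$ is the abelianization map, and its kernel is
$W_n' = (t-1)R^n$.
We write $\epsilon : \Z^{1+n} \to \Z$ for the first coordinate, so that
$\chi = \epsilon \circ \alpha$.
The kernel $R^n$ of $\chi$ is the \emph{base} of $W_n$.
It is abelian, and since $R$ is a domain we have the following.

\begin{obs} \label{base}
If $e$ is a nontrivial element of the base of $W_n$ and $\chi(g) \ne 0$, then
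$[e,g]$ is a nontrivial element of the base.
\end{obs}

The next lemma says that, after rescaling, a map between abelianizations lifts
to an embedding, however large its kernel may be.

\begin{lem} \label{lift}
Suppose that $L : \Z^{1+n} \to \Z^{1+m}$ is a homomorphism, where $m,n \geq 1$,
and that $\epsilon \circ L = c \epsilon$ with $c > n$.
Then there is a monomorphism $\theta : W_n \to W_m$ such that
$\alpha \circ \theta = L \circ \alpha$.
In particular, $W_n$ embeds into $W$.
\end{lem}

\begin{proof}
Let $e_0, e_1, \ldots$ denote standard basis vectors, and write $L(1,0) = (c,w)$
and $L(0,e_i) = (0,u_i)$ for $i < n$.
Define $v_i := u_i + (t^{i+1} - 1) e_0 \in R^m$.
Since $0 < i+1 < c$, the monomial $t^{cl+i+1} e_0$ occurs in $t^{cl} v_i$ and in
no other $t^{cl'} v_{i'}$.
Hence the elements $t^{cl} v_i$ $(l \in \Z,\ i < n)$ are linearly independent
over $\Z$.
For $f = \sum_i f_i e_i$ in $R^n$, set
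$$
\theta(f,k) := \Big( \sum_{i<n} f_i(t^c) v_i ,\, 0 \Big) (w,c)^k .
$$
This is a homomorphism because $(w,c)$ acts on the base as multiplication by
$t^c$.
Its kernel lies in the base as $\chi \circ \theta = c \chi$, and is then trivial
by linear independence.
Finally $v_i(1) = u_i$, so $\alpha \circ \theta = L \circ \alpha$.
\end{proof}

We will also need a second order coordinate on $W$.
Define $\zeta(f,k) := f'(1)$, where $f'$ is the derivative of $f$.
It satisfies
\begin{equation} \label{zeta}
\zeta(gh) = \zeta(g) + \zeta(h) + \chi(g) \lambda(h).
\end{equation}

\begin{lem} \label{jets}
Suppose that $\theta : W \to W$ is a homomorphism with
$\chi \circ \theta = c \chi$.
There are integers $d$ and $d'$ such that
$\lambda \circ \theta = d \lambda + d' \chi$ and such that
$\zeta(\theta(g)) = cd\, \zeta(g)$ for all $g \in W'$.
\end{lem}

\begin{proof}
Write $\theta(1,0) = (v,0)$ and $\theta(0,1) = (w,c)$, and set $d := v(1)$ and
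$d' := w(1)$.
The first identity holds on these two generators.
For the second, note that $\theta(f,0) = (f(t^c) v, 0)$.
If $f(1) = 0$, then the derivative of $f(t^c) v$ at $1$ is $c f'(1) v(1)$.
\end{proof}

Call a finite set $P$ with $\{\infty,0\} \subseteq P \subseteq \Z \cup \{\infty\}$
\emph{rigid} if the identity is the only element of $\mathrm{PGL}_2(\Q)$ which
maps $P$ onto itself.

\begin{lem} \label{rigid_sets}
The set $\{\infty,0,1,2,5\}$ is rigid, and there are rigid sets of every size
greater than $5$.
\end{lem}

\begin{proof}
Among the cross ratios of four distinct points of the real projective line,
taken in all orders, exactly one value lies in $(0,1/2]$.
When we omit $\infty$, $0$, $1$, $2$, $5$ in turn from the given set, this value
is $3/8$, $1/4$, $2/5$, $1/5$, $1/2$.
These are distinct, so a symmetry fixes all five points and is the identity.

Now let $P$ be rigid with at least five elements and let $q \in \Z \setminus P$.
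A nontrivial symmetry $\gamma$ of $P \cup \{q\}$ must move $q$.
Hence it maps one point of $P$ to $q$ and the others into $P$.
Only finitely many elements of $\mathrm{PGL}_2(\Q)$ map three or more points of
$P$ into $P$, so $P \cup \{q\}$ is rigid for all but finitely many $q$.
\end{proof}

We finish by recalling the negative solution to Hilbert's tenth problem, due to
Davis, Putnam, Robinson, and Matiyasevich.

\begin{thm} \label{MRDP} \cite{Mat}
If $S \subseteq \N$ is computably enumerable, then there is a polynomial
$D(n,\bar{x})$ with integer coefficients such that $n \in \N$ is in $S$ if and
only if $D(n,\bar{x}) = 0$ has a solution $\bar{x}$ in integers.
\end{thm}

\section{Embeddings of full groups are coordinatewise}
\label{rigid:sec}

Fix a finite set $V$ and rigid sets $P_v$ $(v \in V)$, each with at least five
elements and no two of the same size.
Define
$$
J := \{ (v,p) \mid v \in V \textrm{ and } p \in P_v \}.
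$$
The elements of $J$ with first entry $v$ form the \emph{frame of $v$}.
For $g \in W_n^J$ and $j \in J$, set $\chi_j(g) := \chi(g_j)$, and abbreviate
$\xi_v := \chi_{(v,\infty)}$ and $\eta_v := \chi_{(v,0)}$.
Let $\Delta_n$ be the subgroup of $W_n^J$ on which
$$
\chi_{(v,p)} = \eta_v - p\, \xi_v
$$
for all $v \in V$ and all $p \in P_v \setminus \{\infty\}$.
We say that $G \leq \Delta_n$ is \emph{full} if it projects onto each coordinate
of $W_n^J$ and the $2|V|$ homomorphisms $\xi_v, \eta_v$ are linearly independent
on $G$.

\begin{prop} \label{rigidity}
Suppose that $G \leq \Delta_n$ is full and $\phi : G \to \Delta_m$ is a
monomorphism.
There are homomorphisms $\theta_j : W_n \to W_m$ $(j \in J)$ and nonzero integers
$c_v$ $(v \in V)$ such that:
\begin{enumerate}
\item $\phi(g)_j = \theta_j(g_j)$ for all $g \in G$ and $j \in J$;
\item $\chi \circ \theta_j = c_v \chi$ whenever $j$ is in the frame of $v$.
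\end{enumerate}
\end{prop}

\begin{proof}
Since $G$ is full, any two of the $\chi_j$ are linearly independent on $G$.
For $l \ne j$ in $J$ we may therefore fix $x_{j,l} \in G$ with
$\chi_l(x_{j,l}) = 0$ and $\chi_j(x_{j,l}) \ne 0$.
For $e \in G'$, let $D_j(e) \in G'$ be the result of forming the commutator of
$e$ with each of the $x_{j,l}$ $(l \ne j)$ in succession.
This element has two properties.
\begin{enumerate}
\item[(a)] Its $l$th coordinate is trivial for all $l \ne j$.
This is because the $l$th coordinates of $x_{j,l}$ and of all elements of $G'$
lie in the base, which is abelian.
\item[(b)] Suppose that $\rho$ is a homomorphism from $G$ into $W_n$ or $W_m$ and
that $\chi \circ \rho$ is a nonzero multiple of $\chi_j$.
If $\rho(e) \ne 1$, then $\rho(D_j(e)) \ne 1$.
This follows from Observation \ref{base}.
\end{enumerate}
Write $\phi_i(g)$ for the $i$th coordinate of $\phi(g)$.

\begin{claim} \label{perm}
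There is a permutation $\sigma$ of $J$ such that $\chi \circ \phi_{\sigma(j)}$ is
a nonzero integer multiple of $\chi_j$ for each $j$.
\end{claim}

\begin{proof}
Since $G$ projects onto the $j$th coordinate, there is an $e \in G'$ with
$e_j \ne 1$.
By (a) and (b), $d := D_j(e)$ is nontrivial in the $j$th coordinate and trivial
in all others.
Choose $i = \sigma(j)$ with $\phi_i(d) \ne 1$.
As $d$ is in $G'$, the element $\phi_i(d)$ lies in the base and $\phi_i(G)$ is not
abelian.
In particular $\chi \circ \phi_i \ne 0$.
If $\chi_j(g) = 0$, then $g$ commutes with $d$, and so $\chi(\phi_i(g)) = 0$ by
Observation \ref{base}.
Since $\chi_j$ maps $G$ onto $\Z$, it follows that $\chi \circ \phi_i$ is a
nonzero integer multiple of $\chi_j$.
The $\chi_j$ are pairwise independent, so $\sigma$ is injective and hence a
permutation.
\end{proof}

\begin{claim} \label{factor}
If $g \in G$ and $g_j = 1$, then $\phi_{\sigma(j)}(g) = 1$.
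\end{claim}

\begin{proof}
Set $\rho := \phi_{\sigma(j)}$ and suppose that $\rho(g) \ne 1$.
By Claim \ref{perm}, $\rho(g)$ is in the base.
Choose $x \in G$ with $\chi_j(x) \ne 0$ and set $e := [g,x]$.
Then $\rho(e) \ne 1$ by Observation \ref{base}, so $\rho(D_j(e)) \ne 1$ by (b).
On the other hand $e_j = 1$, and together with (a) this gives $D_j(e) = 1$.
\end{proof}

\begin{claim} \label{identity}
$\sigma$ is the identity, and for each $v$ there is a $c_v$ such that
$\chi \circ \phi_j = c_v \chi_j$ for all $j$ in the frame of $v$.
\end{claim}

\begin{proof}
Because $\phi(G) \leq \Delta_m$, any three of the homomorphisms
$\chi \circ \phi_i$ with $i$ in the frame of $v$ are linearly dependent.
Because $G$ is full, three distinct $\chi_j$ are dependent on $G$ only when they
come from a single frame.
By Claim \ref{perm}, $\sigma^{-1}$ therefore maps each frame into a frame.
It is a bijection, so it permutes the frames, and as these have different sizes
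it preserves each of them.

It follows that
$(\xi_v \circ \phi, \eta_v \circ \phi) = M \circ (\xi_v,\eta_v)$ for an
invertible $2 \times 2$ rational matrix $M$.
In the $(\xi_v,\eta_v)$-plane, $\chi_{(v,p)}$ is a linear form whose kernel is
the line of slope $p$.
Claim \ref{perm} now says that $M$ permutes the lines with slopes in $P_v$, and
that it does so according to $\sigma$.
Since $P_v$ is rigid, $M$ is a scalar $c_v$ and $\sigma$ is the identity on the
frame of $v$.
\end{proof}

By Claims \ref{factor} and \ref{identity}, $\phi_j$ factors through the
projection of $G$ onto the $j$th coordinate.
This defines $\theta_j$, and the $c_v$ are nonzero integers by Claim \ref{perm}.
\end{proof}

\section{Embeddings solve Diophantine equations}
\label{H10:sec}

In this section we prove Theorem \ref{undecidable}.
The scaling factors $c_v$ of Proposition \ref{rigidity} will play the role of
unknowns.

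A \emph{system} consists of a finite set $V$ of variables and finitely many
equations of the form
$$
z = \sum_{m \in \mathcal{E}} k_m x_m y_m ,
$$
where the $k_m$ are integers and where, for each $m$, the variables $z$, $x_m$,
and $y_m$ are distinct.
We take the index sets $\mathcal{E}$ of different equations to be disjoint and
call their elements \emph{terms}.
If $m$ is a term, $z_m$ denotes the left side of its equation.
The \emph{shape} of a system is what remains when the coefficients $k_m$ are
forgotten.

\begin{lem} \label{systems}
If $S \subseteq \N$ is computably enumerable, then there is a computable sequence
of systems $\Sigma_n$, all of the same shape, such that $\Sigma_n$ has a solution
in nonzero integers if and only if $n \in S$.
Moreover every equation of $\Sigma_n$ has a term with coefficient $1$.
\end{lem}

\begin{proof}
Let $D$ be as in Theorem \ref{MRDP}.
Every integer is a sum of two nonzero integers, so after replacing each unknown
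by a sum of two new ones we may ask for solutions in nonzero integers.
Write $D(n,\bar{x}) = \sum_i q_i(n) M_i(\bar{x})$, where the $M_i$ are monomials
and the $q_i$ are integer polynomials.

Ignore for now the requirement that variables be distinct.
The equation $u = uu$ forces a nonzero $u$ to equal $1$.
Using $u$ and further equations of the form $z = xy$, introduce for each $i$ a
variable $w_i$ which is forced to equal $M_i(\bar{x})$.
The condition $D(n,\bar{x}) = 0$ is then expressed by
$$
u = uu + \sum_i q_i(n)\, u w_i .
$$
Finally, replace each occurrence of a variable $y$ on a right side by a new
variable $y'$, and add the equations $z = xy$ and $z = xy'$ with $x$ and $z$ new.
In nonzero integers these two equations force $y' = y$, and they impose no other
restriction on $y$.
\end{proof}

Multiplication will come from the group
$$
E := \{ (g,h) \in W \times W \mid \lambda(g) = \chi(h) \textrm{ and }
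\lambda(h) = \chi(g) \}
$$
and the function $\mu(g,h) := \zeta(g) + \zeta(h) - \chi(g) \chi(h)$.

\begin{lem} \label{mu}
$\mu : E \to \Z$ is a homomorphism.
\end{lem}

\begin{proof}
Let $(g_0,h_0)$ and $(g_1,h_1)$ be in $E$.
By (\ref{zeta}), $\zeta(g_0 g_1) + \zeta(h_0 h_1)$ exceeds the sum of the values
of $\zeta$ on the four elements by
$$
\chi(g_0) \lambda(g_1) + \chi(h_0) \lambda(h_1) =
\chi(g_0) \chi(h_1) + \chi(h_0) \chi(g_1).
$$
This is exactly the amount by which $\chi(g_0 g_1) \chi(h_0 h_1)$ exceeds
$\chi(g_0) \chi(h_0) + \chi(g_1) \chi(h_1)$.
\end{proof}

For the rest of the section, fix a shape with variables $V$ and terms
$\mathcal{M}$.
Use Lemma \ref{rigid_sets} to choose rigid sets $P_v$ of distinct sizes, and
define $J$ and $\Delta_1$ as in Section \ref{rigid:sec}.
If the $P_v$ are large enough, we can assign to each term $m$ a coordinate $i(m)$
in the frame of $x_m$ and a coordinate $j(m)$ in the frame of $y_m$, with no
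coordinate used twice.
The remaining coordinates are \emph{free}.
Define
$$
\Lambda := \{ g \in \Delta_1 \mid (g_{i(m)}, g_{j(m)}) \in E
\textrm{ for all } m \in \mathcal{M} \}
$$
and $\mu_m(g) := \mu(g_{i(m)}, g_{j(m)})$.
Let $\Phi : \Lambda \to \Z^{2|V| + |\mathcal{M}|}$ be the homomorphism whose
coordinates are the $\xi_v$, $\eta_v$, and $\mu_m$.

The map $\Phi$ is onto, and preimages can be computed.
Indeed, the values of the $\xi_v$ and $\eta_v$ determine the value $r_j$ of each
$\chi_j$.
Take $g_j := (0,r_j)$ if $j$ is free.
If $i = i(m)$ and $j = j(m)$, take
$$
g_i := (r_j + u(t-1),\, r_i) \qquad \textrm{and} \qquad g_j := (r_i,\, r_j).
$$
Then $\mu_m(g) = u - r_i r_j$, and the integer $u$ is at our disposal.
The kernel of $\Phi$ is the direct product of a copy of $R$ for each free
coordinate and a copy of
\begin{equation} \label{kernel}
\{ (f_0,f_1) \in R^2 \mid f_0(1) = f_1(1) = 0 \textrm{ and }
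f_0'(1) + f_1'(1) = 0 \}
\end{equation}
for each term.

Given integer sequences $a$ and $b$ indexed by $\mathcal{M}$, define subgroups of
$\Lambda$ as follows:
\begin{itemize}
\item $H(a)$ consists of those $g$ such that $\mu_m(g) = a_m \xi_{z_m}(g)$ for
every term $m$;
\item $G(b)$ consists of those $g$ such that
$\xi_z(g) = \sum_{m \in \mathcal{E}} b_m \mu_m(g)$ for every equation, where $z$
is its left side and $\mathcal{E}$ is its set of terms.
\end{itemize}
We will always assume that each equation has a term $m$ with $b_m = 1$.

\begin{lem} \label{generators}
The groups $H(a)$ and $G(b)$ are finitely generated, and generators can be
computed from $a$ and $b$.
Moreover $H(a)$ is full.
\end{lem}

\begin{proof}
Each group is the preimage under $\Phi$ of an explicit lattice.
On both lattices the $\xi_v$ and $\eta_v$ can be prescribed arbitrarily; for
$G(b)$ this uses our assumption on $b$.
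Compute preimages of a basis of the lattice, and note that each $\chi_j$ maps the
group they generate onto $\Z$.
Now add the element $1 \in R$ in each free coordinate, and for each term add the
elements
$$
((t-1)^2, 0), \qquad (0,(t-1)^2), \qquad (t-1, 1-t)
$$
of (\ref{kernel}).
Conjugates of the added elements generate $R$ in each free coordinate and
$(t-1)^2 R$ in each of the others.
The group (\ref{kernel}) is generated by $(t-1)^2 R^2$ and $(t-1,1-t)$, so we have
generated the whole preimage.

It remains to check that $H(a)$ projects onto each coordinate.
For a free coordinate $j$, the image contains the base and $\chi_j$ is onto.
For the coordinate $i(m)$, the image contains $W' = (t-1)R$, and
$\alpha(g_{i(m)}) = (\chi_{i(m)}(g), \chi_{j(m)}(g))$.
This takes all values in $\Z^2$ because $i(m)$ and $j(m)$ lie in different
frames.
The coordinate $j(m)$ is symmetric.
\end{proof}

\begin{prop} \label{equations}
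$H(a)$ embeds into $G(b)$ if and only if the system with coefficients
$k_m := a_m b_m$ has a solution in nonzero integers.
\end{prop}

\begin{proof}
Suppose first that $(c_v \mid v \in V)$ is such a solution.
Set $d_{i(m)} := c_{y_m}$ and $d_{j(m)} := c_{x_m}$ for each term $m$, and
$d_j := 1$ if $j$ is free.
For $j$ in the frame of $v$, define
$$
\theta_j(f,k) := (d_j f(t^{c_v}),\, c_v k).
$$
This is a monomorphism of $W$ which multiplies $\chi$, $\lambda$, and $\zeta$ by
$c_v$, $d_j$, and $c_v d_j$ respectively.
Let $\phi$ be the product of the $\theta_j$.
Then $\phi$ maps $\Lambda$ into $\Lambda$, multiplying $\xi_v$ by $c_v$ and
$\mu_m$ by $c_{x_m} c_{y_m}$.
If $g \in H(a)$, then for each equation
$$
\sum_{m \in \mathcal{E}} b_m \mu_m(\phi(g)) =
\sum_{m \in \mathcal{E}} a_m b_m c_{x_m} c_{y_m} \xi_z(g) =
c_z \xi_z(g) = \xi_z(\phi(g)).
$$
Thus $\phi$ embeds $H(a)$ into $G(b)$.

Conversely, let $\phi : H(a) \to G(b)$ be a monomorphism, and let $\theta_j$ and
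$c_v$ be given by Proposition \ref{rigidity}.
We will show that the $c_v$ solve the system.

\begin{claim} \label{product}
If $m$ is a term, $l \in \{i(m),j(m)\}$, and $h \in W'$, then
$\zeta(\theta_l(h)) = c_{x_m} c_{y_m} \zeta(h)$.
\end{claim}

\begin{proof}
By symmetry it suffices to treat $l = i(m)$.
Write $i$ and $j$ for $i(m)$ and $j(m)$, and let $d$ and $d'$ be given by Lemma
\ref{jets} for $\theta_i$.
For $g \in H(a)$, both $(g_i,g_j)$ and $(\theta_i(g_i),\theta_j(g_j))$ are in
$E$.
Hence
$$
d \chi_j(g) + d' \chi_i(g) = \lambda(\theta_i(g_i)) = \chi(\theta_j(g_j)) =
c_{y_m} \chi_j(g).
$$
Since $\chi_i$ and $\chi_j$ are independent on $H(a)$, we get $d = c_{y_m}$.
The claim now follows from Lemma \ref{jets}.
\end{proof}

Fix an equation, with left side $z$ and terms $\mathcal{E}$.
Choose $g \in H(a)$ with $\xi_z(g) = 1$ and with all other $\xi_v$ and all
$\eta_v$ vanishing at $g$.
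If $m \in \mathcal{E}$, then $x_m$ and $y_m$ differ from $z$, so $\chi$ vanishes
on $g_{i(m)}$ and $g_{j(m)}$.
By the definition of $E$ so does $\lambda$, and both elements are in $W'$.
Claim \ref{product} therefore gives
$$
\mu_m(\phi(g)) = c_{x_m} c_{y_m} \mu_m(g) = a_m c_{x_m} c_{y_m}.
$$
Since $\phi(g)$ is in $G(b)$,
$$
c_z = \xi_z(\phi(g)) = \sum_{m \in \mathcal{E}} a_m b_m c_{x_m} c_{y_m}
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Let $\Sigma_n$ be given by Lemma \ref{systems}, and carry out the construction
above for the common shape of these systems.
Let $\kappa_n$ be the sequence of coefficients of $\Sigma_n$ and let $\mathbf{1}$
be the constant sequence.
Set $G := G(\mathbf{1})$, $H := H(\mathbf{1})$, $G_n := G(\kappa_n)$, and
$H_n := H(\kappa_n)$.
These are subgroups of $W^J$, and the equivalences follow from Lemma
\ref{generators} and Proposition \ref{equations}.
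For the last assertion, take $S$ to be noncomputable and fix an embedding of
$W^J$ into $F$.
\end{proof}

\section{Every countable partial order occurs}
\label{universal:sec}

In this section we prove Theorem \ref{universal}.
By a \emph{word} we mean a finite string of $0$'s and $1$'s.
Every word is a prefix of itself, and the empty word $\emptyset$ is a prefix of
every word.
Let $\mathcal{W}$ be the collection of all nonempty finite sets of nonempty
words.
For $A,B \in \mathcal{W}$, write $A \preceq B$ if each word in $A$ has a prefix
in $B$.
We include a proof of the following result for completeness.

\begin{lem} \label{words} \cite{HN}
If $(Q,\leq)$ is a countable partial order, then there are $A_q \in \mathcal{W}$
$(q \in Q)$ such that $A_q \preceq A_r$ if and only if $q \leq r$.
\end{lem}

\begin{proof}
Enumerate $Q$ without repetition as $q_0, q_1, \ldots$.
Call a word $w = w_0 \cdots w_m$ \emph{closed} if $w_j = 1$ whenever
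$i,j \leq m$, $w_i = 1$, and $q_i \leq q_j$.
Let $A_{q_n}$ consist of all closed words $w_0 \cdots w_m$ such that $m \leq n$,
$q_m \leq q_n$, and $w_m = 1$.

Suppose that $q_k \leq q_n$ and that $w = w_0 \cdots w_m$ is in $A_{q_k}$, so that
$q_m \leq q_n$.
If $m \leq n$, then $w$ is in $A_{q_n}$.
If $m > n$, then $w_n = 1$ since $w$ is closed, and $w_0 \cdots w_n$ is in
$A_{q_n}$.

Conversely, suppose that $A_{q_k} \preceq A_{q_n}$.
Define $w = w_0 \cdots w_k$ by letting $w_i = 1$ exactly when $q_k \leq q_i$.
Then $w$ is in $A_{q_k}$, so some $w_0 \cdots w_m$ is in $A_{q_n}$.
This gives $q_k \leq q_m \leq q_n$.
\end{proof}

For $A \in \mathcal{W}$, let $M_A$ be the free abelian group with a basis element
$e_{w,u}$ for each $w \in A$ and each prefix $u$ of $w$.
Define endomorphisms $T_0$ and $T_1$ of $M_A$ by
$$
T_i e_{w,u} :=
\begin{cases}
e_{w,ui} & \textrm{ if $ui$ is a prefix of $w$} \\
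0 & \textrm{ otherwise.}
\end{cases}
$$
Let $\epsilon : M_A \to \Z$ send each $e_{w,\emptyset}$ to $1$ and the other basis
elements to $0$, and note that $\epsilon \circ T_i = 0$.

\begin{lem} \label{modules}
The following are equivalent for $A,B \in \mathcal{W}$:
\begin{enumerate}
\item \label{m_words} $A \preceq B$;
\item \label{m_map} there is a homomorphism $L : M_A \to M_B$ which commutes with
$T_0$ and $T_1$ and satisfies $\epsilon \circ L = c \epsilon$ for some $c \ne 0$.
\end{enumerate}
If they hold, then $c$ can be taken to be any nonzero integer.
\end{lem}

\begin{proof}
Suppose that $A \preceq B$, and choose for each $w \in A$ a prefix $w^* \in B$.
Let $L$ send $e_{w,u}$ to $c\, e_{w^*,u}$ if $u$ is a prefix of $w^*$ and to $0$
otherwise.
Both $L T_i$ and $T_i L$ send $e_{w,u}$ to $c\, e_{w^*,ui}$ if $ui$ is a prefix of
$w^*$ and to $0$ otherwise.
Thus (\ref{m_map}) holds.

Now suppose that $L$ is as in (\ref{m_map}) and that $w \in A$.
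Since $\epsilon(L e_{w,\emptyset}) \ne 0$, there is a $u \in B$ such that
$e_{u,\emptyset}$ has a nonzero coefficient in $L e_{w,\emptyset}$.
Let $T_u$ be the operator which applies the $T_i$ in the order given by the
letters of $u$.
It sends $e_{u,\emptyset}$ to $e_{u,u}$, and it sends each other basis element to
$0$ or to a basis element different from $e_{u,u}$.
Hence $L T_u e_{w,\emptyset} = T_u L e_{w,\emptyset} \ne 0$.
It follows that $T_u e_{w,\emptyset} \ne 0$, which means that $u$ is a prefix of
$w$.
\end{proof}

We now use the notation of Section \ref{rigid:sec} with the single frame
$J = \{\infty,0,1,2,5\}$.
Let $A \in \mathcal{W}$ and let $n+1 \geq 2$ be the rank of $M_A$.
Identify $M_A$ with $\Z^{1+n}$ in such a way that $\epsilon$ is the first
coordinate, so that $\alpha$ maps $W_n$ onto $M_A$.
Define $G_A$ to consist of all $g \in W_n^J$ such that, with
$x := \alpha(g_\infty)$ and $y := \alpha(g_0)$,
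\begin{equation} \label{five}
\begin{aligned}
\alpha(g_1) &= y - x, \\
\alpha(g_2) &= y - 2x - T_0 x, \\
\alpha(g_5) &= y - 5x - T_1 x.
\end{aligned}
\end{equation}
This group contains $(W_n')^J$, and $g \mapsto (x,y)$ identifies the quotient
with $M_A \times M_A$.
In particular $G_A$ projects onto each coordinate.
Since $\epsilon \circ T_i = 0$, it is a full subgroup of $\Delta_n$.
It is finitely generated, because $W_n'$ is the normal closure in $W_n$ of $n$
elements.
By Lemma \ref{lift}, it embeds into $(\Z \wr \Z)^5$.

\begin{prop} \label{order}
$G_A$ embeds into $G_B$ if and only if $A \preceq B$.
\end{prop}

\begin{proof}
Let $n+1$ and $m+1$ be the ranks of $M_A$ and $M_B$.
If $A \preceq B$, take $L$ as in Lemma \ref{modules} with $c > n$.
By Lemma \ref{lift} there is a monomorphism $\theta : W_n \to W_m$ with
$\alpha \circ \theta = L \circ \alpha$.
Since $L$ commutes with $T_0$ and $T_1$, applying $\theta$ in all five
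coordinates preserves (\ref{five}) and so embeds $G_A$ into $G_B$.

Conversely, suppose that $G_A$ embeds into $G_B$.
By Proposition \ref{rigidity}, the embedding is a product of homomorphisms
$\theta_p : W_n \to W_m$ $(p \in J)$, all of which multiply $\chi$ by the same
$c \ne 0$.
They induce maps $L_p : M_A \to M_B$ on abelianizations with
$\epsilon \circ L_p = c \epsilon$.
As the image satisfies (\ref{five}), we have for all $x,y \in M_A$
\begin{align*}
L_1(y-x) &= L_0 y - L_\infty x, \\
L_2(y - 2x - T_0 x) &= L_0 y - 2 L_\infty x - T_0 L_\infty x, \\
L_5(y - 5x - T_1 x) &= L_0 y - 5 L_\infty x - T_1 L_\infty x.
\end{align*}
Setting $x = 0$ shows that $L_0$, $L_1$, $L_2$, and $L_5$ are a single map $L$.
Setting $y = 0$ then shows that $L_\infty = L$ and that $L$ commutes with $T_0$
and $T_1$.
By Lemma \ref{modules}, $A \preceq B$.
\end{proof}

Theorem \ref{universal} follows from Lemma \ref{words} and Proposition
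\ref{order}.

\section{Groups with connected support}
\label{connected:sec}

In this section we prove Theorem \ref{connected}.
The idea is to place a given group on an interval $C$ in such a way that it can
be recovered from the centralizer of an element which fixes $C$.

Set $C := [3/8,5/8]$ and fix an $s \in F$ which has support $(0,1) \setminus C$
and moves each point of its support toward $C$.
For $i \in \Z$, define $K_i := (1/4,3/4) s^i$.
These intervals contain $C$, and $K_i$ contains the closure of $K_{i+1}$.
Call $b \in F$ \emph{admissible} if $\supt(b) \subseteq K_0$ and the intervals
$K_1 b^k$ $(k \in \Z)$ are pairwise disjoint.
In this case we write $b_i := b^{s^i}$.
By Observation \ref{wreath},
\begin{equation} \label{tower}
\gen{b_m, \ldots, b_{n-1}} = \gen{b_{m+1}, \ldots, b_{n-1}} \wr \gen{b_m}
\end{equation}
whenever $m < n$.
This group is solvable of derived length $n-m$.
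Hence $\gen{b_i \mid i \in \Z}$ is locally solvable, while $\gen{s,b}$ is not
solvable.

\begin{lem} \label{cells}
Suppose that $b$ is admissible, $m \leq n$, and $g$ is in
$\gen{b_m,\ldots,b_{n-1}}$.
\begin{enumerate}
\item \label{cell_disjoint} If $m \leq i \leq n$, then $K_i g$ is equal to or
disjoint from $K_i$.
\item \label{cell_trivial} If $K_n g$ meets $K_n$, then $g$ is the identity on
$K_n$.
\item \label{cell_faithful} If $g \ne 1$, then $K_n h g \ne K_n h$ for some
$h \in \gen{b_m,\ldots,b_{n-1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n-m$, the case $m = n$ being trivial.
If $m < n$, write $g = g^* b_m^k$ with $g^*$ in the base of (\ref{tower}).
Certainly $K_m g = K_m$.
If $k \ne 0$, then $K_{m+1} g$ is disjoint from $K_{m+1}$ and all three
statements follow.
If $k = 0$, then $g$ agrees on $K_{m+1}$ with an element of
$\gen{b_{m+1},\ldots,b_{n-1}}$, to which the induction hypothesis applies.
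For (\ref{cell_faithful}), first conjugate $g$ by a power of $b_m$ so that this
element is nontrivial.
\end{proof}

Fix an admissible element $a$, for instance a high power of an element of $F$
with support $K_0$.
Define $B := \gen{s,a}$ and $N := \gen{a_i \mid i \in \Z}$.
Elements of $N$ are the identity near $0$, so $B = N \rtimes \gen{s}$.
Let $\tau : B \to \Z$ record the exponent of $s$.

A \emph{cell of level $i$} is an interval $K_i h$ with $h \in N$.
By Lemma \ref{cells}, distinct cells of the same level are disjoint.
An element $g$ of $B$ sends the cells of level $i$ to the cells of level
$i + \tau(g)$.
Let $X$ be the set of intervals $Cg$ with $g \in B$.
Since $s$ is the identity on $C$, it suffices to use $g \in N$ here.
By Lemma \ref{cells}(\ref{cell_trivial}), distinct elements of $X$ are disjoint,
and an element of $B$ which preserves one of them is the identity on it.

\begin{lem} \label{centralizer}
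Suppose that $g \in B$ and $\tau(g) \ne 0$.
\begin{enumerate}
\item \label{no_commute} $g$ commutes with no nontrivial element of $N$.
\item \label{one_point} At most one element of $X$ has a finite orbit under $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h \in \gen{a_m,\ldots,a_{n-1}}$ be nontrivial.
It moves a cell of level $n$ by Lemma \ref{cells}(\ref{cell_faithful}).
It preserves every cell of level $i \leq m$, since its support lies in $K_i$.
Thus there is a least level at which $h$ moves a cell.
Conjugation by $g$ changes this level by $\tau(g)$, and so $h^g \ne h$.

Each element of $X$ lies in exactly one cell of each level.
Two distinct elements of $X$ both lie in $K_i$ if $i$ is sufficiently negative,
and by Lemma \ref{cells}(\ref{cell_trivial}) they lie in different cells of level
$i$ if $i$ is sufficiently large.
Thus there is a greatest level at which they share a cell.
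A nonzero power of $g$ changes this level and so cannot fix both elements.
\end{proof}

If $H \leq F$, we identify $H$ with its conjugate by $x \mapsto 3/8 + x/4$, which
is a subgroup of $F$ supported in $C$.
Define $\widehat{H} := \gen{s,a,H}$.
This group has support $(0,1)$, and by the remarks preceding Lemma
\ref{centralizer} it is the permutational wreath product
\begin{equation} \label{hat}
\widehat{H} = \Big( \bigoplus_X H \Big) \rtimes B .
\end{equation}
We extend $\tau$ to $\widehat{H}$ using the retraction onto $B$.
If $H$ is solvable, then the kernel of $\tau$ is locally solvable, and so
$\widehat{H}$ is elementary amenable.

\begin{lem} \label{any_b}
If $b$ is admissible, then $\gen{s,b,H}$ is isomorphic to $\widehat{H}$.
\end{lem}

\begin{proof}
Since $H$ is supported in $K_n$, Observation \ref{wreath} shows that
$\gen{H,b_m,\ldots,b_{n-1}}$ is obtained from $H$ by forming wreath products with
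$\gen{b_{n-1}}, \ldots, \gen{b_m}$ in turn.
Hence there is an isomorphism from $\gen{H, a_i \mid i \in \Z}$ to
$\gen{H, b_i \mid i \in \Z}$ which fixes $H$ and sends $a_i$ to $b_i$.
The element $s$ acts on both groups by centralizing $H$ and shifting the index,
and neither group contains a nonzero power of $s$.
\end{proof}

From now on, set $b := [a,s] = a_0^{-1} a_1$.
Since $a_1$ preserves each of the intervals $K_1 a^k$, both $b$ and its conjugate
$a b a^{-1} = a_1 a_0^{-1}$ send $K_1 a^k$ to $K_1 a^{k-1}$.
Both are therefore admissible.
Note also that $s^a = s b^{-1}$.

\begin{prop} \label{hat_prop}
If $G$ and $H$ are solvable subgroups of $F$, then $\widehat{H}$ embeds into
$\widehat{G}$ if and only if $H$ embeds into $G$.
\end{prop}

\begin{proof}
One direction is clear from (\ref{hat}).
For the other, let $\phi : \widehat{H} \to \widehat{G}$ be a monomorphism.
For $g \in \widehat{H}$, write $\bar{g}$ for the image of $\phi(g)$ under the
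retraction of $\widehat{G}$ onto $B$.
The group $\gen{s,b}$ is not solvable, so it does not embed into the kernel of
$\tau$.
As $b$ is a commutator, $\tau(\bar{b}) = 0$, and hence $\tau(\bar{s}) \ne 0$.

\begin{claim}
If $h \in H$, then $\bar{h} = 1$.
\end{claim}

\begin{proof}
Since $h$ commutes with $s$, Lemma \ref{centralizer}(\ref{no_commute}) reduces us
to showing that $\tau(\bar{h}) = 0$.
Suppose not, and let $g \in B$.
Either $h^g = h$ or these elements have disjoint supports, so $h$ commutes with
$[h,g] = h^{-1} h^g$.
Thus $[\bar{h},\bar{g}]$ is an element of $N$ which commutes with $\bar{h}$, and
it is trivial by Lemma \ref{centralizer}(\ref{no_commute}).
It follows that the group $\{ \bar{g} \mid g \in B \}$ centralizes $\bar{h}$.
By the same lemma it meets $N$ trivially, and so it is cyclic.
Since $\bigoplus_X G$ is solvable, this makes $B$ solvable, a contradiction.
\end{proof}

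Thus $\phi(H)$ is contained in $\bigoplus_X G$.
If $h \in H$, then $\phi(h)$ commutes with $\phi(s)$, so the finite set of
coordinates at which $\phi(h)$ is nontrivial is invariant under $\bar{s}$.
By Lemma \ref{centralizer}(\ref{one_point}), there is at most one such
coordinate and it does not depend on $h$.
Hence $H$ embeds into $G$.
\end{proof}

To obtain the statement about biembeddability, we split $X$ by passing to a
subgroup of $B$.

\begin{lem} \label{two_orbits}
$C$ and $Ca$ lie in different orbits of $\gen{s,b}$.
\end{lem}

\begin{proof}
Otherwise $Ca = Cg$ for some $g \in \gen{b_m,\ldots,b_{n-1}}$, where we may
assume $m \leq 0 < n$.
Set $h := b_0 b_1 \cdots b_{n-1}$.
This product telescopes to $a^{-1} a_n$, so $Cgh = Ca_n \subseteq K_n$.
By Lemma \ref{cells}(\ref{cell_trivial}), $gh$ is the identity on $K_n$, and
therefore $Ca_n = C$.
But $K_{n+1} a_n$ is disjoint from $K_{n+1}$.
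\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
Define $H \vee G := \gen{s, b, H, G^a}$.
This group contains $s$ and $s^a$, whose fixed sets in $(0,1)$ are disjoint, so
its support is $(0,1)$.
Let $X_0$ and $X_1$ be the orbits of $C$ and $Ca$ under $\gen{s,b}$.
By Lemma \ref{two_orbits},
\begin{equation} \label{join}
H \vee G = \Big( \bigoplus_{X_0} H \oplus \bigoplus_{X_1} G \Big) \rtimes
\gen{s,b}.
\end{equation}
In particular it is elementary amenable.
It contains $\gen{s,b,H}$ and also $\gen{s^a,b,G^a}$, which is conjugate to
$\gen{s, aba^{-1}, G}$.
By Lemma \ref{any_b}, both $\widehat{H}$ and $\widehat{G}$ embed into $H \vee G$.
Thus (\ref{c_join}) implies (\ref{c_hat}), and (\ref{c_hat}) implies
(\ref{c_plain}) by Proposition \ref{hat_prop}.
Finally, if $H$ embeds into $G$, then (\ref{join}) shows that $H \vee G$ embeds
into $G \vee G$, which is a subgroup of $\widehat{G}$.
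Hence (\ref{c_plain}) implies (\ref{c_join}).
\end{proof}

\section{Some examples}
\label{examples:sec}

Proposition \ref{order} makes chains and antichains easy to write down.
If $A_n := \{0^{n+1}\}$, then $G_{A_m}$ embeds into $G_{A_n}$ exactly when
$m \geq n$, so these groups form an infinite descending chain.
If instead $A_n := \{0^n 1\}$, then no one of these words is a prefix of another,
and the groups $G_{A_n}$ form an infinite antichain.

For an example of Proposition \ref{equations}, consider the equations
$z = xx$ and $z = n\, yy$ with $n \geq 1$, and make the variables distinct as in
the proof of Lemma \ref{systems}.
The system has a solution in nonzero integers exactly when $n$ is a square.
Taking $b = \mathbf{1}$, we obtain metabelian subgroups $G$ and $H_n$ of $F$ such
that $H_n$ embeds into $G$ if and only if $n$ is a square.

We now turn to Corollary \ref{everywhere}.
We use two facts which go back to Brin and Squier \cite{BS} and are recorded in
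\cite[\S 2]{HM}.
If $\Gamma \leq \PLoI$, then the support of each element of $\Gamma'$ has its
closure inside the support of $\Gamma$.
Moreover if $U$ is a compact subset of the support of $\Gamma$, then there is a
$g \in \Gamma$ such that the sets $U g^k$ $(k \in \Z)$ are pairwise disjoint.

\begin{proof}[Proof of Corollary \ref{everywhere}]
Let $e$ be a nontrivial element of $\Gamma''$.
Applying the two facts and Observation \ref{wreath} to $\Gamma'$, we find an
$f \in \Gamma'$ such that $\gen{e,f}$ is isomorphic to $\Z \wr \Z$.
The closure of $\supt(e) \cup \supt(f)$ is a compact subset of the support of
$\Gamma$.
A second application therefore shows that $\Gamma$ contains
$(\Z \wr \Z) \wr \Z$, and hence contains $(\Z \wr \Z)^k$ for every $k$.
\end{proof}

\begin{rem}
An isomorphism between full groups has every $c_v$ equal to $\pm 1$, so the
method of Section \ref{H10:sec} does not apply to isomorphism.
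We do not know whether the isomorphism problem for finitely generated subgroups
of $F$ is decidable, or whether biembeddability is decidable for the metabelian
ones.
\end{rem}

\end{document}
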